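\documentclass[prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Optimal bounds on the vacuum energy and on $Ht$ from emergence of space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Padmanabhan's law of emergence of space has been used to obtain the constraint $Ht>1$ and a value of $\Omega_\Lambda$, on the assumption that $\rho+3p$ is constant. We replace this assumption by an arbitrary mixture of fluids with equations of state in a given range, and leave the spatial curvature free. For any finite set of age data or Hubble data that includes $H_0$ and $q_0$, we determine the exact range of $\Omega_\Lambda$. Its endpoints belong to two unique universes with few fluids, which also bound the history at every redshift and give the optimal replacement for $Ht>1$. The range shrinks geometrically with the number of data, and for present-day data we find the exact rate. In a flat universe the method also covers distance data and quintessence-like fluids.
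\end{abstract}

\maketitle

\section{Introduction}

Black holes carry entropy and temperature~\cite{bh}, and the gravitational field equations can be read as thermodynamic relations~\cite{jacobson,verlinde}. Padmanabhan~\cite{pad} carried this view into cosmology. In his proposal the Hubble volume grows because its boundary holds more degrees of freedom (DOF) than its interior. Cai~\cite{cai} extended the law to Gauss--Bonnet and Lovelock gravity, and Sheykhi~\cite{sheykhi} treated spatial curvature.

Wang, Ai, Chen and Deng~\cite{wang} solved the law for constant $\rho+3p$. They found $H=\alpha\coth\alpha t$, hence $Ht>1$, and inferred $\Omega_\Lambda$ from $H_0$ and $t_0$. Their values, $0.049$--$0.260$, are far below the observed one, and the Planck data give no solution. Hassan Basari, Krishna and Mathew~\cite{basari} added a term proportional to $H^2$ to $\rho+3p$ and obtained $0.84$--$0.86$. The answer thus depends strongly on the ansatz.

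Bounds that need no ansatz are also known. The Raychaudhuri equation limits the age from above~\cite{ellis}, and the energy conditions bound the lookback time~\cite{visser,cv1}. The closest result to ours is that of Catto\"en and Visser~\cite{cv2}: if $H_0$ and the curvature are known and $p/\rho$ stays in an interval, the history lies between those of two one-fluid universes. Lake~\cite{lake} integrated the Friedmann equation for any number of given species. Lewis and Chamberlain~\cite{lc} obtained one-sided bounds on distances from the fact that two histories with the same acoustic scale must cross.

In this paper we find everything that a given set of age or Hubble data, of any length, implies about the vacuum energy when the composition and the curvature are both unknown. The index of a mixture and the polynomials used below come from the Markov--Krein theory of moments~\cite{krein,karlin}, and the use of topological degree in such problems is known from quadrature theory~\cite{barrow}. Hubble data are linear in the densities, so for them our existence result is an application of that theory. Ages and distances are nonlinear and need a separate argument. We know of no earlier derivation of the resulting cosmological bounds.

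Section II recalls the law of emergence. Section III treats one-fluid universes. Section IV contains the general model, the main results and a numerical example. Section V gives conclusions and discussions.

\section{Emergence of space}

Let $V=4\pi/(3H^3)$ and $T=H/2\pi$. The law of Ref.~\cite{pad} is
\begin{equation}
\frac{dV}{dt}=L_p^2(N_{sur}-N_{bulk}),\qquad
N_{sur}=\frac{4\pi}{L_p^2H^2},\qquad
N_{bulk}=-\frac{2(\rho+3p)V}{T},
\end{equation}
where $N_{bulk}$ keeps its sign so that deceleration is included. It is equivalent to $\ddot a/a=-4\pi L_p^2(\rho+3p)/3$. The deceleration parameter is $q=-\ddot a/(aH^2)=-N_{bulk}/N_{sur}$. We assume that $H_0>0$ and that space is emerging today, which means $q_0>-1$.

Put $x=-\ln a=\ln(1+z)$ and $D=d/dx$, and separate vacuum from matter:
\begin{equation}
\ell=\frac{8\pi L_p^2}{3}\rho_{vac}=\Omega_\Lambda H_0^2,\qquad
K(x)=\frac{4\pi L_p^2}{3}(\rho+3p)_{matter}.
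\end{equation}
The constant $\ell$ may have either sign. With $K_0=K(0)$, the law becomes
\begin{equation}\label{law}
\tfrac12(D-2)H^2=K-\ell,\qquad \ell=K_0-q_0H_0^2 .
\end{equation}
Its solution can be written in two ways,
\begin{align}
H^2&=\ell+(H_0^2-\ell)e^{2x}+2\int_0^xe^{2(x-y)}K(y)\,dy\label{sol1}\\
&=H_0^2\left[(1+q_0)e^{2x}-q_0\right]+2\int_0^xe^{2(x-y)}\left[K(y)-K_0\right]dy.\label{sol2}
\end{align}
The curvature is an integration constant, and we do not restrict it.

We take $K$ smooth, nonnegative and nondecreasing for $x\geq0$. Equation~\eqref{sol2} then gives
\begin{equation}\label{low}
H^2\geq H_0^2\min(1,1+q_0)\,e^{2x},
\end{equation}
so the age $t(x)=\int_x^\infty dy/H$ is finite.

\section{One-fluid universes from emergence of space}

The model of Ref.~\cite{wang} is the case $K=0$, $\ell=\alpha^2$. Dropping the last term of Eq.~\eqref{sol1} can only increase the age. Every universe with $\ell=\alpha^2>0$ therefore obeys the familiar inequality $H_0\leq\alpha\coth\alpha t_0$, which is trivial if $\alpha\geq H_0$. Thus the estimate of Ref.~\cite{wang} is a lower limit on $\Omega_\Lambda$, and its smallness does not call for a second kind of dark energy.

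Now take one fluid with $p=\omega\rho$ and $n=3(1+\omega)>2$, so that $K=K_0e^{nx}$. Write $\kappa=K_0/H_0^2=\Omega_\Lambda+q_0$. By Eq.~\eqref{sol2}, $H_0t_0$ equals
\begin{equation}\label{tau}
\tau_n(\kappa)=\int_0^1\left\{1+q_0(1-a^2)+\kappa\left[\frac{2(a^{2-n}-1)}{n-2}-1+a^2\right]\right\}^{-1/2}da .
\end{equation}
This decreases strictly to zero as $\kappa$ grows. For radiation and $\Omega_\Lambda>0$, integration in the variable $a^2$ gives
\begin{equation}\label{tau4}
\tau_4=\frac{1}{\sqrt{\Omega_\Lambda}}\artanh\frac{\sqrt{\Omega_\Lambda}}{1+\sqrt\kappa}.
\end{equation}

Fix $2<A<B$, and consider any matter with
\begin{equation}\label{first}
AK\leq DK\leq BK .
\end{equation}
Then $K_0e^{Ax}\leq K\leq K_0e^{Bx}$, and Eq.~\eqref{sol2} gives $\tau_B(\kappa)\leq H_0t_0\leq\tau_A(\kappa)$. Inverting,
\begin{equation}\label{three}
\tau_B^{-1}(H_0t_0)-q_0\;\leq\;\Omega_\Lambda\;\leq\;\tau_A^{-1}(H_0t_0)-q_0 .
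\end{equation}
By continuity in $n$, every value in this interval occurs. For $B=4$ the relation of Ref.~\cite{wang} acquires a sharp error term,
\begin{equation}
0\leq\alpha\coth\alpha t_0-H_0\leq\sqrt{\alpha^2+q_0H_0^2}.
\end{equation}
With four or more data the extremal universes need not consist of one fluid, and this direct comparison no longer finds them.

\section{A general cosmological model from emergence of space}

A \emph{mixture} is matter with
\begin{equation}\label{mix}
K(x)=\int_Ie^{nx}\,d\nu(n),\qquad I=[A,B],
\end{equation}
where $\nu$ is any finite nonnegative measure. A fluid with exponent $n$ and density parameter $\Omega$ is an atom of weight $(n-2)\Omega H_0^2/2$. The number of fluids is arbitrary, and a continuum is allowed. The range from dust to radiation is $I=[3,4]$.

Choose epochs $0=x_1<\dots<x_k=X$ and positive integers $m_i$ with $\sum m_i=L+2$, $L\geq1$. We consider two kinds of data of \emph{length} $L$.
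\begin{itemize}
\item \emph{Age data} give $t,Dt,\dots,D^{m_i-1}t$ at each $x_i$, with $m_1\geq3$. This is the same as giving the first $m_i$ of $t,H,q,j,\dots$, where $j=\dddot a/(aH^3)$.
\item \emph{Hubble data} give $H,DH,\dots,D^{m_i-1}H$ at each $x_i$, with $m_1\geq2$.
\end{itemize}
Both consist of $H_0$, $q_0$ and $L$ further numbers. A mixture that reproduces them is a \emph{fit}. We assume that a fit exists and seek the range of $K_0=\nu(I)$, which by Eq.~\eqref{law} is that of $\ell$ up to a known shift.

\medskip\noindent
1): \emph{An identity between universes with the same data.}
Zeros are counted with multiplicity. For real $c$ we have $(D-c)u=e^{cx}D(e^{-cx}u)$. By Rolle's theorem, if $u$ has $m$ zeros in an interval, then $(D-c)u$ has at least $m-1$ there.

Let $\Delta$ denote the difference between two universes with the same data. For Hubble data, $\Delta H^2$ has $L+2$ zeros in $[0,X]$. For age data, $\Delta t$ has $L+2$ zeros there, so
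\[
D\Delta t=\frac{\Delta H^2}{H_1H_2(H_1+H_2)}
\]
has $L+1$. It has one more in $(X,\infty)$, because $\Delta t(X)=\Delta t(\infty)=0$.

In both cases $\Delta K-\Delta K_0=\frac12(D-2)\Delta H^2$ has at least $L+1$ zeros. Let $P$ be a polynomial of degree at most $L$ with only real roots. Applying the factors of $P(D)$ one at a time leaves at least one zero $\xi\geq0$:
\begin{equation}\label{key}
P(0)\,\Delta K_0=\big[P(D)\Delta K\big](\xi)=\int_IP(n)e^{n\xi}\,d\Delta\nu .
\end{equation}
Only the last equality uses Eq.~\eqref{mix}. Counting the zeros in $[0,X]$ alone shows that we may take $\xi\leq X$ if $\deg P\leq r$, where
\[
r=L-1\ \ \text{for age data},\qquad r=L\ \ \text{for Hubble data}.
\]

Two uniqueness properties follow.

(a) Two fits that differ on at most $L$ points $n_i$ coincide. Indeed, $P=n\prod_{j\neq i}(n-n_j)$ in Eq.~\eqref{key} gives $\Delta\nu(\{n_i\})=0$.

(b) Two fits with equal $K_0$ coincide if $I$ can be cut, at no more than $L$ points of zero weight, into intervals on each of which $\Delta\nu$ has one sign. Indeed, let $P$ have a simple root at each cut where the sign changes, so that $P\,d\Delta\nu=|P|\,d|\Delta\nu|$. Equation~\eqref{key} then forces $|\Delta\nu|=0$. This covers any difference supported on at most $L+1$ points.

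\medskip\noindent
2): \emph{Fits with few fluids are extremal.}
The \emph{index} of a mixture is its number of parameters: two for each fluid inside $I$, and one for each fluid at an endpoint. It is infinite if $\nu$ has infinite support. Suppose that a fit $\nu_*$ has index at most $L$, with interior fluids $n_i$. Set
\begin{equation}
P_*(n)=(n-A)^{\epsilon_A}(B-n)^{\epsilon_B}\prod_i(n-n_i)^2,
\end{equation}
where $\epsilon_A$ is $1$ if the fluid $A$ is present and $0$ otherwise, and likewise for $\epsilon_B$. The degree of $P_*$ is the index. On $I$ it is nonnegative and vanishes exactly at the fluids of $\nu_*$. For any fit $\nu$, Eq.~\eqref{key} gives
\begin{equation}\label{bound}
P_*(0)\,(K_0-K_0^*)=\big[P_*(D)K\big](\xi)=\int_IP_*(n)e^{n\xi}\,d\nu\geq0 .
\end{equation}
The sign of $P_*(0)$ is $(-1)^{\epsilon_A}$. Hence $\nu_*$ maximizes $K_0$ if it contains the fluid $A$, and minimizes $K_0$ otherwise.

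If $K_0=K_0^*$, then $\nu$ is supported on the fluids of $\nu_*$, and $\nu=\nu_*$ by (a). If the index is below $L$, we may use $nP_*$ in place of $P_*$. The left side of Eq.~\eqref{bound} then vanishes for every fit, so $\nu_*$ is the only fit.

\medskip\noindent
3): \emph{Such fits exist, and every intermediate value occurs.}
First, $K_0$ is bounded on the set of fits. For age data this follows from Eq.~\eqref{three}. Hubble data contain either $H(x_2)$, which bounds $K_0$ through Eq.~\eqref{sol2}, or $j_0$, which bounds it through
\begin{equation}\label{jerk}
(j_0+q_0)H_0^2=DK(0)\geq AK_0 .
\end{equation}
At fixed $H_0,q_0$ the data are continuous under weak convergence of $\nu$. For ages this follows from Eq.~\eqref{low} and dominated convergence. The fits therefore form a compact set, and so does the set $S$ of their values of $K_0$. Let $\nu_-$ and $\nu_+$ attain its minimum $K_0^-$ and maximum $K_0^+$.

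We use a standard consequence of Borsuk's theorem~\cite{deimling}. Let $g$ map a closed ball in $\mathbb R^d$ with center $\theta_0$ continuously and injectively into $\mathbb R^d$. Then its degree at $g(\theta_0)$ is odd, so every continuous map sufficiently close to $g$ in the uniform norm takes the value $g(\theta_0)$. In particular, $g$ takes all values near $g(\theta_0)$.

Let $\nu$ be a fit of index greater than $L$. We embed it in a family with $L+1$ parameters, keeping $H_0,q_0$ fixed.
\begin{itemize}
\item If its support is finite, list the weight of each fluid, followed by its exponent if that is interior. Vary the first $L+1$ entries slightly. Two members of the family differ on at most $L+1$ points.
\item Otherwise, cut $I$ at points of zero weight into $L+1$ intervals of positive weight, and rescale $\nu$ separately on each.
\end{itemize}
By (b), the map from the parameters to $K_0$ and the $L$ further data is injective. It thus takes all nearby values, and $\nu(I)$ is an interior point of $S$.

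It follows that $\nu_\pm$ have index at most $L$. If $K_0^-=K_0^+$, the fit is unique by step 2). Suppose that $K_0^-<K_0^+$. By step 2), both indices equal $L$, and all other fits have larger index. Hence $S\cap(K_0^-,K_0^+)$ is both open and closed in $(K_0^-,K_0^+)$.

It remains to show that this set is not empty. Vary all $L$ parameters of $\nu_+$ in a small ball. By (a), the map to the $L$ further data is injective. Adding a small fixed amount of a new fluid changes this map uniformly little, so the data are still attained. The resulting fit has index greater than $L$, and its $K_0$ is interior to $S$. We have proved:

\medskip\noindent
\textbf{Result 1.} \emph{Either the data determine the mixture uniquely, or the possible values of $\Omega_\Lambda$ fill an interval $[\Omega_\Lambda^-,\Omega_\Lambda^+]$ of positive length. In the first case the fit has index at most $L$. In the second there are exactly two fits of index at most $L$, both of index $L$. The one that contains the fluid $A$ is the only fit with $\Omega_\Lambda=\Omega_\Lambda^+$, and the other is the only fit with $\Omega_\Lambda=\Omega_\Lambda^-$.}

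\medskip
The optimization over all mixtures is thus reduced to two systems of $L$ equations in $L$ unknowns. For $I=[3,4]$ and the data $H_0,t_0,q_0,j_0$, the upper limit comes from dust plus radiation, and the lower limit from one intermediate fluid. Also, by step 2), any five such data that agree with a universe of vacuum, dust and radiation exclude every other mixture and fix the curvature.

\medskip\noindent
4): \emph{The whole history and the constraint on $Ht$.}
Let $K_0^-<K_0^+$, let $P_\pm$ be the polynomials of $\nu_\pm$, and let $\nu\neq\nu_\pm$ be a fit. For $u_\pm=H^2-H_\pm^2$, Eq.~\eqref{law} gives
\begin{equation}\label{pos}
P_\pm(D)\,D\,(D-2)\,u_\pm=2\int_I nP_\pm(n)e^{nx}\,d\nu>0 ,
\end{equation}
where strictness follows from (a). The operator has order $L+2$, so $u_\pm$ has only the $L+2$ zeros found in step 1).

Apply the factors $D-c$ of this operator in turn. Each lowers the number of zeros by exactly one, so each new function has only the zeros supplied by Rolle's theorem. Thus, at each stage, $(D-c)v$ has no zero beyond the last zero of $v$. Integrating $D(e^{-cx}v)$ from that zero shows that $v$ and $(D-c)v$ have the same sign beyond it. At large $x$, therefore, $u_\pm$ has the sign $(-1)^{\epsilon_B}$ of the leading coefficient of $P_\pm$.

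Now $\epsilon_A+\epsilon_B\equiv L\pmod 2$, and exactly one of $\nu_\pm$ contains $A$. So exactly one contains $B$, and $u_+$ and $u_-$ have opposite signs at large $x$. For Hubble data they have the same zeros with the same multiplicities, so $u_+u_-\leq0$ everywhere. For age data the same reasoning applies to $t-t_+$ and $t-t_-$, since any zero other than the prescribed ones would give $u_\pm$ an extra zero.

If Hubble data are all taken at $z=0$, then $u_\pm$ have no zero for $x>0$, and the ages are ordered too. Convex combinations of $\nu_\pm$ are then fits and give all intermediate ages. Hence:

\medskip\noindent
\textbf{Result 2.} \emph{For every fit and every $z\geq0$, the age $t(z)$ (for age data) or the rate $H(z)$ (for Hubble data) lies between its values in the two extremal universes. Given $q_0$ and the next $L$ cosmographic parameters, the possible values of $H_0t_0$ fill exactly the interval between those of the extremal universes. The younger one contains the fluid $B$.}

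\medskip
For $L=1$, Eq.~\eqref{jerk} makes this explicit:
\begin{equation}\label{Ht}
\tau_B\!\left(\frac{j_0+q_0}{B}\right)\leq H_0t_0\leq\tau_A\!\left(\frac{j_0+q_0}{A}\right).
\end{equation}
Any epoch with $q>-1$ can serve as the present one. For $j_0=-q_0>0$ both sides equal $\artanh\sqrt{-q_0}/\sqrt{-q_0}>1$, which is the constraint of Ref.~\cite{wang}.

\medskip\noindent
5): \emph{The width of the interval.}
Define
\begin{equation}
W=\frac{K_0^+-K_0^-}{K_0^++K_0^-}
=\frac{\Omega_\Lambda^+-\Omega_\Lambda^-}{\Omega_\Lambda^++\Omega_\Lambda^-+2q_0},
\qquad \gamma=\frac{B+A}{B-A},
\end{equation}
with $W=0$ if the fit is unique. Let $C_N$ be the Chebyshev polynomial of degree $N$, and put $Q_N(n)=C_N\big((A+B-2n)/(B-A)\big)$. Then $|Q_N|\leq1$ on $I$ and $Q_N(0)=C_N(\gamma)$. Equation~\eqref{key} for $\nu_\pm$, with $P=Q_r$ and $\xi\leq X$, gives
\begin{equation}\label{rate}
W\leq\frac{e^{BX}}{C_r(\gamma)} .
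\end{equation}

To bound $W$ from below, take $X=0$. Let $n_0<\dots<n_N$ be the points of $I$ where $Q_N(n_i)=(-1)^i$, with $n_0=A$ if $N=0$. Let $l_i$ be their Lagrange basis polynomials, and put $\sigma_N=\sum_il_i(0)\delta_{n_i}$. Integration against $\sigma_N$ evaluates the interpolating polynomial at $n=0$, and $l_i(0)$ has sign $(-1)^i$. Therefore
\begin{equation}
\int d\sigma_N=1,\qquad \int n^m d\sigma_N=0\ \ (1\leq m\leq N),\qquad \int d|\sigma_N|=C_N(\gamma).
\end{equation}
Regard the positive and negative parts of $\sigma_L$ as two mixtures with common $H_0,q_0$. They have the same Hubble data of length $L$, and these data have $W\geq1/C_L(\gamma)$.

For age data, the Lagrange remainder formula shows that $\int(e^{nx}-1)\,d\sigma_N$ has sign $(-1)^N$ for all $x>0$. By Eq.~\eqref{sol2}, the age difference between the positive and negative parts has opposite signs for $\sigma_{L-1}$ and $\sigma_L$. It therefore vanishes for some convex combination $\sigma$ of the two. The parts of $\sigma$ have the same age data of length $L$, while $\int d\sigma=1$ and $\int d|\sigma|\leq C_L(\gamma)$. Again $W\geq1/C_L(\gamma)$. We obtain:

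\medskip\noindent
\textbf{Result 3.} \emph{Equation~\eqref{rate} holds for all data. For present-day data of length $L$, the supremum of $W$ equals $1/C_L(\gamma)$ for Hubble data, and lies between $1/C_L(\gamma)$ and $1/C_{L-1}(\gamma)$ for age data. The exact asymptotic gain per datum is therefore $\gamma+\sqrt{\gamma^2-1}$.}

\medskip
For $I=[3,4]$ this factor is $7+4\sqrt3\approx13.9$.

\medskip\noindent
6): \emph{Time-dependent equations of state.}
Equation~\eqref{bound} needs only $P_\pm(D)K\geq0$. The interval of Result 1 therefore holds for any matter that has the same data and obeys these two inequalities. For $L=1$ they are Eq.~\eqref{first}.

An example is a collisionless gas, such as massive neutrinos. Particles of mass $m$ and momentum $k\propto e^x$ contribute $K\propto e^{3x}(1+2v)/\sqrt{1+v}$, where $v=k^2/m^2$. With $Y=(1+v)(1+2v)$, differentiation gives $DK/K=4-1/Y$ and
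\begin{align}
\frac{(D-c)^2K}{K}&=\left(4-c-\frac1Y\right)^2+\frac{6v+8v^2}{Y^2}\geq0,\\
\frac{(D-3)(5-D)K}{K}&=\frac{5v^2+12v^3+4v^4}{Y^2}\geq0 .
\end{align}
The required inequalities are linear in $K$, so they survive summation over momenta. Such gases are thus covered for $L=1$ with $I=[3,4]$, and for $L=2$ with $I=[3,5]$.

\medskip\noindent
7): \emph{Flat universes and distance data.}
Suppose that space is known to be flat, with Friedmann equation
\begin{equation}
f(H^2)=\ell+K(x),\qquad \ell=f(H_0^2)-K_0 .
\end{equation}
Here $K$ still has the form~\eqref{mix}, but is proportional to the matter density. The function $f$ is any nonconstant polynomial with nonnegative coefficients. This includes Einstein gravity and, for nonnegative couplings, the Lovelock equations of Ref.~\cite{cai}. We need only $A>0$, so fluids with $-1<\omega\leq-1/3$ are allowed.

The data are now $H_0$ and $L$ further numbers, and $q_0$ need not be among them. They may be values and consecutive derivatives of $t$, of $H$, or of the distance $\chi=\int_0^xe^ydy/H$. The value $\chi(0)=0$ is not counted. In each case Rolle's theorem gives $L+1$ zeros of $\Delta H$, and hence of $\Delta f(H^2)=\Delta K-\Delta K_0$. So Eq.~\eqref{key} holds, with $r=L$ for distances.

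Compactness holds as well. As $K_0\to\infty$, both $DH(0)$ and $H(x)$ for $x>0$ diverge, while $t_0$ and $\chi$ tend to zero. So the data bound $K_0$. Distances are continuous in $\nu$ because $H\geq H_0$. Age data keep $K_0$ away from zero, where $t_0\to\infty$. Then $H$ has a uniform exponential lower bound, and the ages are continuous.

Steps 2) and 3) and the proof of Eq.~\eqref{rate} use nothing else. \emph{Result 1 therefore holds with $\Omega_\Lambda^+$ and $\Omega_\Lambda^-$ interchanged, and Eq.~\eqref{rate} holds with $W$ defined through $K_0^\pm$.}

\medskip
For a numerical example we return to unknown curvature and take $I=[3,4]$. We use $q_0=-0.55$ and $H_0t_0=\frac{2}{3\sqrt{0.7}}\artanh\sqrt{0.7}\approx0.9641$, the values in flat $\Lambda$CDM with $\Omega_\Lambda=0.7$. This age agrees with the estimate $0.96\pm0.01$ of Ref.~\cite{avelino} and lies in the Planck range used in Ref.~\cite{wang}. Since the inputs come from a model, the example shows the strength of the bounds and is not a measurement.

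The upper limit in Eq.~\eqref{three} is $0.70$. Equation~\eqref{tau4} gives $\tau_4=0.9659$ at $\Omega_\Lambda=0.599$ and $0.9637$ at $0.600$, so the lower limit is $0.60$ to two decimals. Further data can only shrink the interval, so $\kappa\leq0.15$, and Eq.~\eqref{rate} bounds the width by $0.30/C_{L-1}(7)$. Table~\ref{tab} collects the results.

\begin{table}[h]
\caption{Vacuum energy for $H_0t_0\approx0.9641$, $q_0=-0.55$ and $0\leq\omega\leq1/3$, with free curvature. The widths hold for all admissible values of the added data.}
\label{tab}
\centering
\begin{tabular}{lcl}
\hline\hline
Data & ~~$L$~~ & $\Omega_\Lambda$\\
\hline
$H_0,t_0$, model of Ref.~\cite{wang} & -- & no solution\\
$H_0,t_0,q_0$ & 1 & $0.60$ to $0.70$\\
and the jerk & 2 & width $\leq0.043$ (exactly $0.70$ if $j_0=1$)\\
and the snap & 3 & width $\leq0.0031$\\
and the next derivative & 4 & width $\leq0.00023$\\
\hline
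\end{tabular}
\end{table}

Conversely, $q_0=-0.55$ and $j_0=1$ in Eq.~\eqref{Ht} confine $H_0t_0$ to the range $0.870$--$0.964$ for any curvature. The bounds of Ref.~\cite{cv2}, which assume less about the matter and do not use $q_0$ or $j_0$, give $1/2\leq H_0t_0\leq\infty$ for a flat universe with $-1\leq p/\rho\leq1/3$.

\section{Conclusions and discussions}

We have studied the law of emergence for arbitrary fluid mixtures and arbitrary curvature, and reached three conclusions.
\begin{itemize}
\item[(1)] Age or Hubble data of any length determine an exact interval for $\Omega_\Lambda$, whose endpoints come from two unique universes with few fluids. In a flat universe the same holds for distance data.
\item[(2)] These universes bound the history at every redshift and give the optimal two-sided constraint on $Ht$. The inequality $Ht>1$ is its limit without matter.
\item[(3)] The interval shrinks geometrically as data are added in a fixed redshift range. For present-day data the worst-case gain is asymptotically $\gamma+\sqrt{\gamma^2-1}$ per datum.
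\end{itemize}

The intervals cannot be narrowed within the stated class, because every value in them is attained. They assume a constant vacuum energy, and they infer its value from data without explaining it. They also treat the data as exact. With measurement errors one must take the union of the intervals over the confidence region, and errors in high derivatives may then exceed the widths in Table~\ref{tab}. Finally, data that mix ages with distances need not force enough zeros for Eq.~\eqref{key}, and we have not found the optimal bounds for that case.

\begin{thebibliography}{99}
\bibitem{bh} J.~D.~Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973); S.~W.~Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{jacobson} T.~Jacobson, Phys. Rev. Lett. \textbf{75}, 1260 (1995).
\bibitem{verlinde} E.~Verlinde, JHEP \textbf{04} (2011) 029.
\bibitem{pad} T.~Padmanabhan, arXiv:1206.4916.
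\bibitem{cai} R.-G.~Cai, JHEP \textbf{11} (2012) 016.
\bibitem{sheykhi} A.~Sheykhi, Phys. Rev. D \textbf{87}, 061501 (2013).
\bibitem{wang} Z.-L.~Wang, W.-Y.~Ai, H.~Chen and J.-B.~Deng, \emph{A cosmological model from emergence of space}, arXiv:1504.05426.
\bibitem{basari} V.~T.~Hassan Basari, P.~B.~Krishna and T.~K.~Mathew, arXiv:1905.03552, version titled \emph{Cosmological model from the emergent paradigm revisited}.
\bibitem{ellis} G.~F.~R.~Ellis and H.~van Elst, arXiv:gr-qc/9812046.
\bibitem{visser} M.~Visser, Phys. Rev. D \textbf{56}, 7578 (1997).
\bibitem{cv1} C.~Catto\"en and M.~Visser, arXiv:0712.1619.
\bibitem{cv2} C.~Catto\"en and M.~Visser, \emph{Bounding the Hubble flow in terms of the $w$ parameter}, arXiv:0806.2186.
\bibitem{lake} K.~Lake, arXiv:gr-qc/0603028.
\bibitem{lc} A.~Lewis and E.~Chamberlain, arXiv:2412.13894.
\bibitem{krein} M.~G.~Krein and A.~A.~Nudel'man, \emph{The Markov Moment Problem and Extremal Problems} (AMS, Providence, 1977).
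\bibitem{karlin} S.~Karlin and W.~J.~Studden, \emph{Tchebycheff Systems} (Interscience, New York, 1966).
\bibitem{barrow} D.~L.~Barrow, Math. Comp. \textbf{32}, 431 (1978).
\bibitem{deimling} K.~Deimling, \emph{Nonlinear Functional Analysis} (Springer, Berlin, 1985), Secs.~3 and 4.
\bibitem{avelino} A.~Avelino and R.~P.~Kirshner, arXiv:1607.00002.
\end{thebibliography}

\end{document}
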